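\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage[colorlinks]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\bd}{\partial}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FC}{FC}

\begin{document}
\title[Lattices with a Kac--Moody factor]{A tame lattice in three or more groups, one of them Kac--Moody, is arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

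\begin{abstract}
Caprace and Monod stated that a lattice with injective projections in a product of at least three locally compact \cat groups is arithmetic if one factor is a suitable Kac--Moody group. We show that the statement needs two corrections and that its proof has a gap, and we give a short argument based on commensurated subgroups and strong approximation. In affine type it proves the corrected statement in full. In non-affine type it assumes a compact generation condition, which is necessary for the conclusion and holds for uniform lattices, for topologically irreducible lattices and for lattices in Kazhdan groups.
\end{abstract}
\maketitle

\section{Introduction}

Irreducible lattices in semi-simple groups of higher rank are arithmetic, by the work of Margulis~\cite{Margulis}. One would like to know how much algebraic structure must be assumed for such a conclusion. Complete Kac--Moody groups over finite fields are a natural test case. Those of affine type are essentially algebraic, whereas a product of two non-affine ones can contain a simple lattice~\cite{CaRe}. Caprace and Monod~\cite{CM12} discovered that a third factor changes the picture. The purpose of this note is to reach their conclusion by a shorter route.

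\medskip

For $i=1,\dots,n$, let $G_i$ be a non-compact closed group of isometries of a proper \cat space $X_i$, acting cocompactly. Choose an almost connected open subgroup $U_i<G_i$; it is compact if $G_i$ is totally disconnected. For a subgroup $\Gamma<G_1\times\dots\times G_n$, put
$$\Gamma^i=\{\gamma\in\Gamma : \gamma_i\in U_i\}.$$
We call $\Gamma$ \textbf{tame} if, for at least two indices $i\geq 2$, the projections of $\Gamma^i$ to $G_1$ and of $\Gamma^1$ to $G_i$ have compactly generated closures. This does not depend on the choice of the $U_i$.

\begin{thm}\label{thm:main}
Let $n\geq 3$ and let $\Gamma<G_1\times\dots\times G_n$ be a lattice which projects injectively to every factor. Let $G_1$ be an irreducible complete Kac--Moody group over a finite field, which is either simply laced, or $3$-spherical, not Gromov hyperbolic and of characteristic~$\neq 2$. Suppose that $\Gamma$ is tame or that $G_1$ is of affine type.

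Then $G_1$ is of affine type. Moreover there are a global function field $F$, an adjoint absolutely simple $F$-group $\HH$ and a finite set of places $S=S_1\sqcup\dots\sqcup S_n$ such that:
\begin{enumerate}
\item[(i)] $\Gamma$ is virtually an $S$-arithmetic lattice in $\prod_{v\in S}\HH(F_v)$.
\item[(ii)] Each $G_i$ has a closed cocompact subgroup which is a compact extension of the semi-simple group $\prod_{v\in S_i}\HH(F_v)^+$.
\item[(iii)] That subgroup can be chosen normal in $G_i$ if $\HH$ has rank $\geq 2$ at all places of $S_i$.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:compare}
This differs from Theorem~1.1 of~\cite{CM12} in three respects. That statement claims normality without any rank condition, it allows compact factors, and it does not assume tameness. In the first two respects it is false as printed; counterexamples are given in \S\,\ref{sec:examples}. (Compact factors can be discarded if three factors remain. We do not treat products with exactly two non-compact factors.)

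In the third respect \emph{we fall short of the printed statement}: we do not know how to exclude non-tame lattices when $G_1$ is not affine. The proof in~\cite{CM12} does not exclude them either. It needs an injectivity statement which is only justified there under a finite generation assumption, as we explain in \S\,\ref{sec:examples}.
\end{remark}

\begin{remark}\label{rem:tame}
The two closures in the definition of tameness have finite covolume. Hence each is compactly generated if the factor containing it has Kazhdan's property~(T). If the closure of $\Gamma$ in $G_1\times G_i$ is cocompact, then it meets the open subgroups $G_1\times U_i$ and $U_1\times G_i$ cocompactly, so both closures are cocompact and again compactly generated.

Thus $\Gamma$ is tame if it is uniform, if it projects densely to all proper sub-products, or if the $G_i$ are Kazhdan groups. By strong approximation, the arithmetic lattices in the conclusion have cocompact closure in each $G_1\times G_i$. Tameness is therefore \emph{equivalent} to the conclusion of the theorem.
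\end{remark}

As in~\cite{CM12}, the starting point is an open subgroup $P<G_1$ which maps with compact kernel onto a simple algebraic group of higher rank. Let $\Xi$ be the preimage of $P$ in $\Gamma$. The proof has three steps.
\begin{itemize}
\item[---] The image of $\Xi$ in the algebraic group is $S$-arithmetic. The set $S$ is finite because a large finite simple group has no proper subgroup of small index (Proposition~\ref{prop:arith}).
\item[---] The group $\Xi$ injects into the algebraic group, essentially because centralisers are closed (Proposition~\ref{prop:kernel}).
\item[---] By strong approximation, a non-trivial normal subgroup of $\Gamma$ commensurates a lattice of $P$. This forces $P$ to have finite index (Proposition~\ref{prop:affine}).
\end{itemize}
This replaces the repeated use in~\cite{CM12} of the arithmeticity theorem of~\cite[\S\,5]{CM09b} along exhausting sequences of subgroups, together with the geometric argument which makes these sequences stabilise. We also do without the analysis of \cat actions of algebraic groups and without the list of minimal infinite Coxeter groups. The main results quoted are those of \S\,\ref{sec:density} and \S\,\ref{sec:classical}; assertion~(iii) alone uses quasi-isometric rigidity.

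Several ideas are borrowed. Playing residual finiteness against centralisers goes back to Burger--Mozes~\cite{BM}, and the lemmas of \S\,\ref{sec:FC} are known~\cite{CM11,CKRW}. Groups between an arithmetic group and its commensurator are treated by strong approximation in~\cite{LZ,CM09b,BFS19}. Bounding finite simple sections by the degree of a Cayley--Abels graph is a device found in~\cite{CRW}. Lemma~\ref{lem:cocompact} combines arguments of Bader--Furman--Sauer~\cite{BFS20} and Furman~\cite{Furman}.

\section{Commensurated subgroups in non-positive curvature}

We use freely that a lattice meets every open subgroup in a lattice, and that its projection to a direct factor has closure of finite covolume.

\subsection{Virtual centralisers}\label{sec:FC}
For $A<\Xi$, let $\FC_\Xi(A)$ be the group of elements of $\Xi$ which centralise a finite index subgroup of $A$. It is normal in $\Xi$ if $A$ is commensurated. In a Hausdorff topological group, centralisers are closed and taking closures preserves finiteness of index. Hence $\FC_\Xi(A)=\FC_\Xi(\overline A)$, and $\overline A$ is commensurated if $A$ is.

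\begin{lem}\label{lem:FC}
Let $N\lhd\Xi$ and let $A<\Xi$ be commensurated. If $N\cap A$ is finite, then $N<\FC_\Xi(A)$.
\end{lem}

\begin{proof}
For $x\in N$ and $a\in A\cap x\inv Ax$, the element $xax\inv a\inv$ lies in $N\cap A$. Thus $x$ has finitely many conjugates under $A\cap x\inv Ax$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\Theta$ be a finitely generated subgroup of a profinite group, with the induced topology. Every closed commensurated subgroup $A<\Theta$ has a finite index subgroup which is normal in $\Theta$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a finite symmetric generating set. The group $A\cap\bigcap_{s\in\Sigma}s\inv As$ is closed and of finite index in $A$, hence open in $A$. It therefore contains $A\cap\Theta_0$ for some open normal subgroup $\Theta_0\lhd\Theta$. Each $s\in\Sigma$ conjugates $A\cap\Theta_0$ into itself.
\end{proof}

\subsection{Geometric density}\label{sec:density}
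By an \textbf{irreducible space} we mean an unbounded proper cocompact \cat space which is neither a line nor a non-trivial product. A group acts \textbf{minimally} if it preserves no non-empty proper closed convex subset, and \textbf{densely} if moreover it fixes no point at infinity. We quote three results of Caprace--Monod, in which $Y$ is an irreducible space.

\begin{itemize}
\item[\textbf{(G1)}] Let $X$ be a proper \cat space and let $G<\Isom(X)$ be closed, cocompact and unimodular. Then $G$ preserves a closed convex subspace $\RR^d\times Y_1\times\dots\times Y_m$ with irreducible $Y_l$. An open subgroup of finite index acts factor by factor, and densely on each $Y_l$. Each $\Isom(Y_l)$ is totally disconnected or an almost connected simple Lie group with trivial centre. See \cite[1.6 and~1.8]{CM09a} and \cite[Theorem~M]{CM13}.

\item[\textbf{(G2)}] If a locally compact group acts continuously and densely on $Y$, so does every subgroup whose closure has finite covolume \cite[Theorem~2.4]{CM09b}.

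\item[\textbf{(G3)}] Let $\Xi$ act densely on $Y$. A normal subgroup of $\Xi$ acts trivially or densely \cite[Theorem~1.10]{CM09a}. A commensurated subgroup fixes a point or acts minimally \cite[Proposition~4]{CM19}.
\end{itemize}

An isometry which centralises a minimal group has constant displacement, so it is trivial since $Y$ has no Euclidean factor. Thus (G3) implies:
\begin{itemize}
\item[\textbf{(G4)}] If $\Xi$ acts densely on $Y$ and a commensurated subgroup $A$ has unbounded orbits, then $\FC_\Xi(A)$ acts trivially on $Y$.
\end{itemize}

\begin{lem}\label{lem:fg}
Let $\Xi<\Isom(Y)$ act densely. Then $\Xi$ is not locally finite. If $\overline\Xi$ is totally disconnected and compactly generated, then some finitely generated subgroup of $\Xi$ acts densely.
\end{lem}

\begin{proof}
By compactness, some finitely generated $\Theta<\Xi$ has no fixed point in $Y\cup\bd Y$; it is thus infinite. For the second assertion, let $V<\overline\Xi$ be compact open and let $y$ be fixed by $V$. The set $\overline\Xi/V$ carries an invariant connected locally finite graph, called a \textbf{Cayley--Abels graph}. Add to $\Theta$ finitely many elements of $\Xi$ taking the base vertex to its neighbours. Then $\Theta$ is transitive on $\overline\Xi/V$, so $\Theta y=\Xi y$.

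Let $Y'\neq\varnothing$ be closed, convex and $\Theta$-invariant. The distance to $Y'$ is bounded on $\Xi y$, hence on its closed convex hull $Y$. Thus $\bd Y'=\bd Y$, which implies $Y'=Y$ by \cite[Proposition~1.5(i)]{CM09a}.
\end{proof}

\section{An algebraic factor of higher rank}

\subsection{Classical facts}\label{sec:classical}
For an adjoint absolutely simple group $\HH$ over a field $l$, let $\HH(l)^+$ be the image of the $l$-points of the simply connected cover. Suppose that $l$ is a non-Archimedean local field and that $\HH$ is isotropic. Then $\HH(l)^+$ is a simple closed cocompact normal subgroup of $\HH(l)$ with Abelian quotient \cite[I.1.5, I.2.3]{Margulis}. It is chamber-transitive on the Bruhat--Tits building, and its proper open subgroups are compact~\cite{Prasad82}.

In this section $k$ is a local field of characteristic $p>0$ and $\HH$ has $k$-rank $\geq 2$. We assume that $\HH$ is not of type $G_2$, and is of type $A$, $D$ or $E$ if $p=2$. The group $\HH(k)$ has property~(T), so its lattices are finitely generated.

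\begin{itemize}
\item[\textbf{(A1)}] \emph{Arithmeticity} (\cite[Chapter~IX]{Margulis}, \cite{Venky}). For each lattice in $\HH(k)$ there are a global field $F$, a place $v_0$ with $F_{v_0}\cong k$ and an $F$-structure on $\HH$ for which the lattice is $\{v_0\}$-arithmetic. Furthermore irreducible lattices do not mix characteristics: if $Q$ is a finite product of non-compact almost connected simple Lie groups with trivial centre, then any lattice in $\HH(k)\times Q$ meets $\HH(k)$ in a lattice.
\end{itemize}

Here a subgroup of $\HH(F)$ is \textbf{$S$-arithmetic} if it is commensurable with the group $\HH(\OO_S)$ of $S$-integral points. For a place $v$, let $\OO_v$ be the valuation ring, $\mathbf f_v$ the residue field and $\BB_v$ the building of $\HH(F_v)$. For a finite set $T$ of places, put $\HH_T=\prod_{v\in T}\HH(F_v)$ and define $\HH_T^+$ likewise. Let $\Omega$ be $S$-arithmetic and let $\HH$ be isotropic at $w\in S$.

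\begin{itemize}
\item[\textbf{(A2)}] \emph{Borel density.} The group $\Omega$ is Zariski-dense, and it is commensurated by $\HH(F)$. If $g\in\HH(F_v)$ conjugates a Zariski-dense subgroup of $\HH(F)$ into $\HH(F)$, then conjugation by $g$ is defined over $F$, so $g\in\HH(F)$.

\item[\textbf{(A3)}] \emph{Strong approximation} (\cite{Prasad77}, \cite[II.6.8]{Margulis}). The closure of $\Omega$ in $\prod_{v\neq w}\HH(F_v)$ contains a product of open subgroups $C_v<\HH(F_v)^+$. One can take $C_v=\HH(F_v)^+$ at the isotropic places of $S$. For almost all $v$, the group $C_v$ lies in $\HH(\OO_v)$ and reduces onto $\HH(\mathbf f_v)^+$.

\item[\textbf{(A4)}] A bounded Zariski-dense subgroup of $\HH(F_v)$ fixes a point of $\BB_v$ but no point at infinity. Its fixed set is therefore compact and its normaliser is bounded.
\end{itemize}

\subsection{The arithmetic quotient}\label{sec:quotient}
Let $P$ be a locally compact group with a continuous proper epimorphism $\varphi\colon P\to\HH(k)^+$. Let $D$ be a compactly generated totally disconnected locally compact group and $V<D$ a compact open subgroup. Let $\Xi<P\times D$ be a lattice and put $\Lambda=\Xi\cap(P\times V)$. We also write $\varphi$ for the induced map on $\Xi$.

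The group $\varphi(\Lambda)$ is a lattice in $\HH(k)$, commensurated by $\varphi(\Xi)$. Take $F$ and $v_0$ as in (A1); then $\varphi(\Xi)<\HH(F)$ by (A2). For $\Omega<\Xi$, let $S(\Omega)$ be the set of places at which $\varphi(\Omega)$ is unbounded.

\begin{prop}\label{prop:arith}
If $\Lambda<\Omega<\Xi$, then $S(\Omega)$ is finite and $\varphi(\Omega)$ is $S(\Omega)$-arithmetic.
\end{prop}

\begin{proof}
Let $m$ be the degree of a Cayley--Abels graph on $D/V$. All but finitely many places $v$ have the following properties. The group $\HH(\OO_v)$ is the stabiliser of a hyperspecial vertex $x_v\in\BB_v$ and contains $\varphi(\Lambda)$. The reduction of $\varphi(\Lambda)$ contains $\HH(\mathbf f_v)^+$, by (A3). The latter group is simple of order $>m!$ and fixes no point of the link of $x_v$.

Fix such a place and let $\gamma\in\Xi$. Choose a path from $V$ to $\gamma V$ in the graph. The pointwise stabilisers of its initial segments form a chain
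$$\Lambda=\Lambda_0>\Lambda_1>\dots>\Lambda_r\qquad\text{with}\quad[\Lambda_l:\Lambda_{l+1}]\leq m\quad\text{and}\quad\Lambda_r<\gamma\Lambda\gamma\inv .$$
As $\HH(\mathbf f_v)^+$ has no proper subgroup of index $\leq m$, it is contained in the reduction of every $\varphi(\Lambda_l)$. Hence $x_v$ is the only point of $\BB_v$ fixed by $\Lambda_r$. But $\Lambda_r$ fixes $\gamma x_v$, so $\gamma x_v=x_v$. Thus $\varphi(\Xi)<\HH(\OO_v)$ for almost all $v$. It follows that $S=S(\Omega)$ is finite and that $\Omega'=\varphi(\Omega)\cap\HH(\OO_S)$ has finite index in $\varphi(\Omega)$.

Put $T=S\setminus\{v_0\}$. By (A3) applied to $\varphi(\Lambda)\cap\Omega'$, the closure of $\Omega'$ in $\HH_T$ meets each factor $\HH(F_v)^+$ in an open subgroup. This subgroup is normalised by $\Omega'$, so it is non-compact by (A4) and hence equals $\HH(F_v)^+$. Therefore $\Omega'$ is transitive on the chambers of $\prod_{v\in T}\BB_v$. The stabilisers of a chamber in $\Omega'$ and in $\HH(\OO_S)$ are both commensurable with $\varphi(\Lambda)$. Thus $\Omega'$ has finite index in $\HH(\OO_S)$.
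\end{proof}

\begin{lem}\label{lem:extend}
Let $\Xi\to L$ be a homomorphism with dense image to a totally disconnected locally compact group. Let $\Omega>\Lambda$ be the preimage of a compact open subgroup of $L$, and put $T=S(\Xi)\setminus S(\Omega)$. Then $\varphi$ extends to a continuous homomorphism $L\to\HH_T$. If $\varphi$ is injective on $\Xi$, the extension is proper and its image contains $\HH_T^+$.
\end{lem}

\begin{proof}
Since $v_0\notin T$, the closure of $\varphi(\Xi)$ in $\HH_T$ contains $\HH_T^+$. Let $C$ be the closure of $\Xi$ in $L\times\HH_T$. The projection $C\to L$ is proper because $\varphi(\Omega)$ is bounded in $\HH_T$; it is thus a quotient map. Its kernel is a compact subgroup of $\HH_T$ normalised by $\HH_T^+$, hence trivial. So $C$ is the graph of the desired extension.

Let $\Omega'$ be the preimage in $\Xi$ of a compact open subgroup of $\HH_T$. By Proposition~\ref{prop:arith}, both $\varphi(\Omega')$ and $\varphi(\Omega)$ are $S(\Omega)$-arithmetic. If $\varphi$ is injective on $\Xi$, then $\Omega'$ is commensurable with $\Omega$, hence relatively compact in $L$. So the extension is proper, and in particular has closed image.
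\end{proof}

\subsection{Semi-simple subgroups of finite covolume}

\begin{lem}\label{lem:cocompact}
Let $X$ be a proper \cat space and let $G<\Isom(X)$ be closed, cocompact and unimodular, with a compact open subgroup $U$. Let $M<G$ be a closed subgroup of finite covolume which is a compact extension of $\HH_T^+$. Then $M$ is cocompact. If $\HH$ has rank $\geq 2$ at all places of $T$, then $M$ lies in a closed normal subgroup of $G$ which is also a compact extension of $\HH_T^+$.
\end{lem}

\begin{proof}
Let $\BB=\prod_{v\in T}\BB_v$. Every compact subgroup of $M$ stabilises a facet of $\BB$, and there are finitely many orbits of facets. So these subgroups have bounded Haar measure. The $U$-orbit of $gM$ in $G/M$ has measure $\mu_G(U)/\mu_M(M\cap g\inv Ug)$, which is thus bounded below. Hence there are finitely many such orbits and $M$ is cocompact.

It follows that there is a coarsely $M$-equivariant quasi-isometry $X\to\BB$. It turns the elements of $G$ into quasi-isometries of $\BB$ with uniform constants. Assume that all ranks are $\geq 2$, and scale $\BB$ so that homothetic factors are isometric. By \cite[1.1.2 and~1.1.3]{KL}, each quasi-isometry of $\BB$ lies within a distance of an isometry that depends only on its constants. That isometry is unique, since only the identity has bounded displacement. We obtain a homomorphism $\rho\colon G\to\Isom(\BB)$ extending the action of $M$, and a subset of $G$ is bounded if and only if its image is. If $g_l\to 1$, every limit point of $\rho(g_l)$ has bounded displacement; so $\rho$ is continuous. Finally $\HH_T^+$ is normal in $\Isom(\BB)$, being generated by the root groups of the buildings at infinity. We take $\rho\inv(\HH_T^+)$.
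\end{proof}

\section{Affine parabolic subgroups of Kac--Moody groups}

\subsection{Finding an affine subdiagram}

\begin{lem}\label{lem:diagram}
Let $W$ be an infinite irreducible Coxeter group of finite rank with labels in $\{2,3,4,6,\infty\}$. Suppose that $W$ is simply laced, or $3$-spherical and not Gromov hyperbolic. Then its diagram has a connected affine subdiagram $J$ with at least three vertices and with labels $\leq 4$.
\end{lem}

\begin{proof}
In the simply laced case this is the classical fact that a connected graph which is not of type $A$, $D$ or $E$ contains an induced graph of type $\tilde A$, $\tilde D$ or $\tilde E$.

In the other case the diagram is connected with at least three vertices, so $3$-sphericity excludes triangles and labels $>4$. Suppose that there is no affine subdiagram. By Moussong's theorem \cite[\S\,12.6]{Davis}, there are two disjoint non-spherical subdiagrams with no edge between them. By the first case, each contains an edge labelled~$4$. Join these two edges by a shortest path, which has length $\geq 2$. As there are no triangles, the path and the two edges together form an induced path. Two successive labels~$4$ along it bound a subdiagram of type $\tilde C$, a contradiction.
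\end{proof}

\subsection{The building and its affine residues}\label{sec:KM}
Let $G_1$ be as in Theorem~\ref{thm:main}, with Weyl group $W$; see~\cite{CaRe} for the following standard facts. The group $G_1$ is totally disconnected and has no non-trivial compact normal subgroup. It acts properly and cocompactly on the \cat realisation of its building, which is Gromov hyperbolic if and only if $W$ is.

Theorem~\ref{thm:main} only concerns groups, so we may take for $X_1$ a minimal closed convex invariant subspace of the building. This is an irreducible space: that is clear in affine type, and otherwise $G_1$ contains rank one isometries~\cite{CF}. By (G1), the group $G_1$ acts densely on $X_1$. The action is faithful.

Take $J$ as in Lemma~\ref{lem:diagram} and a residue $R$ of type $J$. It is a convex subset of the building, with open stabiliser. It is also the building of the affine Kac--Moody group of type $J$. By~\cite[Appendix]{Tits84}, it is thus the Bruhat--Tits building of an adjoint absolutely simple group $\HH$ of rank $|J|-1$ over $k=\FF_q(\!(t)\!)$, where $\FF_q$ is the ground field. By the Levi decomposition, the stabiliser of $R$ induces on $R$ a finite extension of $\HH(k)^+$. We obtain an open subgroup $P<G_1$ stabilising $R$ and a continuous proper epimorphism
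$$\varphi\colon P\longrightarrow\HH(k)^+.$$
The group $\HH$ satisfies the assumptions of \S\,\ref{sec:classical}, since $J$ has no label $6$ and is simply laced in characteristic $2$. If $G_1$ is of affine type, then $P$ has finite index and $\varphi$ is an isomorphism.

\section{Proof of the theorem}

We keep the hypotheses of Theorem~\ref{thm:main}. If $\Gamma$ is tame, we number the factors so that the indices $2$ and $3$ witness it. If $G_1$ is affine, it has property~(T). In both cases, \emph{$\Gamma^2$ and $\Gamma^3$ have compactly generated closures in $G_1$}. All $\Gamma^i$ are commensurated by $\Gamma$, and those with $i\geq 2$ act densely on $X_1$ by (G2). We choose $U_1$ with $\ker\varphi<U_1<P$.

\subsection{Reduction to faithful actions on irreducible spaces}

\begin{lem}\label{lem:key}
Let $A<\Gamma$ be commensurated. If $A\cap\Gamma^j$ is not locally finite for some $j\in\{2,3\}$, then $\FC_\Gamma(A)=1$.
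\end{lem}

\begin{proof}
We first check that finitely generated subgroups of $\Gamma^j$ are residually finite. The group $U_j$ is a projective limit of Lie groups with finitely many components. Using their adjoint representations and their groups of components, we see that the common kernel of the finite-dimensional representations of $U_j$ is Abelian. Now $\Gamma^j$ embeds in $U_j$, and it has no non-trivial Abelian normal subgroup by (G3) and (G4) applied to $X_1$. So $\Gamma^j$ is residually linear, and Mal'cev's theorem applies.

Let $x\in\FC_\Gamma(A)\cap\Gamma^j$. By Lemma~\ref{lem:fg} there is a finitely generated $\Theta<\Gamma^j$ which contains $x$, acts densely on $X_1$ and has infinite intersection with $A$. Let $A'$ be the closure of $A\cap\Theta$ in the profinite topology of $\Theta$, so that $x\in\FC_\Theta(A')$. By Lemma~\ref{lem:closed}, the group $A'$ contains an infinite normal subgroup of $\Theta$. It therefore has unbounded orbits in $X_1$, and $x=1$ by (G4).

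Thus the normal subgroup $\FC_\Gamma(A)$ meets $\Gamma^j$ trivially. By Lemma~\ref{lem:FC} it lies in $\FC_\Gamma(\Gamma^j)$, which is trivial by (G4).
\end{proof}

The $G_i$ are unimodular since their product has a lattice. Apply (G1) to $G_2,\dots,G_n$ and replace $\Gamma$ by a finite index subgroup acting factor by factor. We call the irreducible spaces so obtained the \textbf{pieces} of $X_2,\dots,X_n$. Since cocompact unimodular subgroups have finite covolume, $\Gamma$ is a lattice in
$$G_1\times\Isom(\RR^d)\times Q\times D.$$
Here $d=d_2+\dots+d_n$ is the total Euclidean dimension, while $Q$ and $D$ are the products of the groups $\Isom(Y)$ over the pieces $Y$ of Lie type and of totally disconnected type respectively. Fix a compact open subgroup $V<D$ which is a product over the pieces.

\begin{prop}\label{prop:faithful}
We have $d=0$ and $Q=1$, and $\Gamma$ acts faithfully on every piece.
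\end{prop}

\begin{proof}
The commensurated subgroup $A=\Gamma\cap(U_1\times\Isom(\RR^d)\times Q\times V)$ maps with finite kernel onto a lattice in $\Isom(\RR^d)\times Q$. Note also that a subgroup of $\Gamma$ which does not act properly on $X_j$ has infinite intersection with $\Gamma^j$.

Suppose that $d>0$. By the theorems of Auslander and Bieberbach, the above lattice meets $\RR^d$ in a lattice (\cite[Chapter~VIII]{Rag}; see also \cite[Lemma~6]{CM19}). The preimage $A_0<A$ of $\RR^d$ is thus virtually $\ZZ^d$. It is commensurated by $\Gamma$ and has bounded orbits on all pieces. Choose $j\in\{2,3\}$ with $d_j<d$. Then $A_0$ does not act properly on $X_j$, so Lemma~\ref{lem:key} gives $\FC_\Gamma(A_0)=1$. This is absurd.

Suppose next that $Q\neq 1$. Choose $j\in\{2,3\}$ such that some piece of Lie type does not belong to $X_j$. A lattice in a product with a non-compact factor does not project properly to the complementary factor, so $A\cap\Gamma^j$ is infinite. By Selberg's lemma it is not locally finite. Lemmas~\ref{lem:FC} and~\ref{lem:key} now show that $\Gamma\to Q$ is injective. But $\Gamma\cap(P\times Q\times V)$ maps onto a lattice in $\HH(k)\times Q$, which meets $\HH(k)$ non-trivially by (A1). This is a contradiction.

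Finally let $Y$ be a piece. Let $A_Y<\Gamma$ consist of the elements whose coordinates other than the one in $\Isom(Y)$ lie in $U_1\times V$. This commensurated subgroup acts properly and densely on $Y$, so it is not locally finite. It is virtually contained in $\Gamma^j$ whenever $Y$ does not belong to $X_j$. By Lemmas~\ref{lem:FC} and~\ref{lem:key}, the kernel of $\Gamma$ on $Y$ lies in $\FC_\Gamma(A_Y)=1$.
\end{proof}

Write $D=D_2\times\dots\times D_n$ and $V=V_2\times\dots\times V_n$ by grouping the pieces of each $X_i$. Each $D_i$ is non-compact and $\Gamma$ injects into it. The groups $U_i$ are compact, so up to commensurability we may redefine $\Gamma^i$ as the preimage of $V_i$ for $i\geq 2$.

\subsection{The parabolic part of the lattice is arithmetic}
We apply \S\,\ref{sec:quotient} to
$$\Xi=\Gamma\cap(P\times D)\qquad\text{and}\qquad\Lambda=\Gamma\cap(P\times V).$$
Put $S=S(\Xi)$ and $S_1=\{v_0\}$. For $i\geq 2$, put $\Xi^i=\Xi\cap\Gamma^i$ and $S_i=S\setminus S(\Xi^i)$, and let $L_i$ be the closure of $\Xi$ in $D_i$. By Lemma~\ref{lem:extend}, the map $\varphi$ extends continuously to $L_i\to\HH_{S_i}$. By (G2), the groups $\Xi$ and $\Gamma^1$ act densely on every piece.

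\begin{prop}\label{prop:kernel}
The kernel $N$ of $\varphi\colon\Xi\to\HH(F)$ is trivial.
\end{prop}

\begin{proof}
This is clear if $G_1$ is affine, so we assume that $\Gamma$ is tame. The group $N\cap\Lambda$ is discrete and relatively compact, hence finite. Thus $N<\FC_\Xi(\Lambda)$ by Lemma~\ref{lem:FC}.

\smallskip
\emph{Step 1: there is a place $v\in S\setminus\{v_0\}$.} Otherwise $\varphi(\Xi)$ is discrete in $\HH(k)$, so $N$ has finite index in $\Gamma^1$. By tameness and Lemma~\ref{lem:fg}, a finitely generated subgroup of $N$ acts densely on a piece $Y$ of $X_2$. It is centralised by a finite index subgroup of $\Lambda$, which must then act trivially on $Y$. This contradicts Proposition~\ref{prop:faithful}.

\smallskip
\emph{Step 2: $v\in S(\Xi^j)$ for $j=2$ or $j=3$.} Suppose not. Then $v\in S_2$, so $L_2$ acts continuously on $\BB_v$. The closure of $\Xi^3$ in $L_2$ has finite covolume and fixes a point of $\BB_v$. Hence $L_2$ preserves a probability measure on the countable orbit of that point. The orbit is therefore finite, contradicting $v\in S$.

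\smallskip
\emph{Step 3.} The group $\Lambda$ is finitely generated and has a compact fixed set in $\BB_v$. So there is a finitely generated group $\Theta$ with $\Lambda<\Theta<\Xi^j$ and $v\in S(\Theta)$. Give $\Xi$ the Hausdorff topology induced by $D_j$, and let $\overline\Lambda$ be the closure of $\Lambda$ in $\Xi$. Since $\Theta$ embeds in the profinite group $V_j$, it normalises a finite index subgroup of $\overline\Lambda\cap\Theta$ by Lemma~\ref{lem:closed}. By (A4), that subgroup is not commensurable with $\Lambda$.

Thus $\Lambda$ has infinite index in $\overline\Lambda$. This means that $\overline\Lambda$ is not relatively compact in $D$, so it has unbounded orbits on some piece $Y$. By (G4), the group $N<\FC_\Xi(\Lambda)=\FC_\Xi(\overline\Lambda)$ acts trivially on $Y$. Hence $N=1$ by Proposition~\ref{prop:faithful}.
\end{proof}

By Lemma~\ref{lem:extend}, the map $L_i\to\HH_{S_i}$ is now proper. Its compact kernel acts trivially on every piece by (G3), so it is trivial. We identify $L_i$ with its image:
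$$\HH_{S_i}^+<L_i<\HH_{S_i}.$$
In particular $S_i\neq\varnothing$.

\subsection{Conclusion}

\begin{prop}\label{prop:affine}
The group $P$ has finite index in $G_1$, and $G_1$ is of affine type.
\end{prop}

\begin{proof}
The group $\varphi(\Gamma^1)$ is $(S\setminus\{v_0\})$-arithmetic. Since $D_3$ is non-compact, $\Lambda$ has infinite index in $\Xi^2$. By Propositions~\ref{prop:arith} and~\ref{prop:kernel}, there is thus a place $w\neq v_0$ in $S(\Xi^2)=S\setminus S_2$. By (A3), the closure in $L_2$ of any finite index subgroup $\Delta<\Gamma^1$ contains $\HH_{S_2}^+$. Hence
$$\overline{[\Delta,\Delta]}=\HH_{S_2}^+\quad\text{in }D_2,$$
independently of $\Delta$. As $\Gamma$ commensurates $\Gamma^1$, it normalises this subgroup of $D_2$. The preimage $\Gamma^+<\Gamma$ of $\HH_{S_2}^+$ is thus a non-trivial normal subgroup, and it acts densely on $X_1$ by (G3).

Let $\gamma\in\Gamma^+$, with image $(g_v)\in\HH_{S_2}^+$. For all $\delta$ in a finite index subgroup of $\Gamma^1$ we have $g_v\varphi(\delta)g_v\inv=\varphi(\gamma\delta\gamma\inv)$. By (A2), all $g_v$ are one and the same element of $\HH(F)$, and this element commensurates $\varphi(\Lambda)$. Since $\Gamma$ injects into $D_2$, it follows that $\gamma$ commensurates $\Lambda$.

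By (G3) applied to $\Gamma^+\Lambda$, the group $\Lambda$ acts minimally on $X_1$. The distance to the residue $R$ is a convex $\Lambda$-invariant function, so it is constant on $X_1$. Thus the whole building lies within bounded distance of $R$. The open subgroup $P$ is therefore cocompact, and so has finite index. Likewise $W_J$ has finite index in $W$, whence $W=W_J$ since $W$ is infinite and irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We now have $P=\HH(F_{v_0})^+$, and $\Xi$ has finite index in $\Gamma$. The map $\varphi$ identifies $\Xi$ with an $S$-arithmetic group. It is a lattice in $P\times L_2\times\dots\times L_n$, hence in $\HH_{S_1}\times\dots\times\HH_{S_n}$, where it is embedded diagonally. Discreteness forces the $S_i$ to cover $S$, by (A3). They are disjoint because the diagonal has infinite covolume in $\HH(F_v)\times\HH(F_v)$. This proves~(i).

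For $i=1$, assertions (ii) and (iii) are satisfied by $P$. For $i\geq 2$, the group $\HH_{S_i}^+$ has finite covolume in $D_i$. It is contained in the closed image of the finite index subgroup of $G_i$ given by (G1). Its preimage $M<G_i$ is thus a compact extension of $\HH_{S_i}^+$ of finite covolume, and Lemma~\ref{lem:cocompact} applies.
\end{proof}

\begin{remark}
Tameness was used only for Proposition~\ref{prop:faithful} and in Step~1 of Proposition~\ref{prop:kernel}. If every $G_i$ is a Kac--Moody group as in the theorem, then Proposition~\ref{prop:faithful} holds by hypothesis. Step~1 is then valid as soon as $\Gamma$ is dense in $G_1$ or $G_2$ has property~(T). For such products, the conclusion therefore holds whenever \emph{one} projection is dense or \emph{one} factor is a Kazhdan group.
\end{remark}

\subsection{Three examples}\label{sec:examples}
It remains to justify Remark~\ref{rem:compare}.

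\smallskip
\emph{Normality can fail.} Let $F=\FF_q(t)$ and let $\HH$ be the quasi-split group $\mathrm{PU}_3$ attached to $\FF_{q^2}(t)/F$. Let $S$ consist of a place $v_0$ of degree two and two places of degree one. The group $\HH(F_{v_0})^+=\mathrm{PSL}_3(F_{v_0})$ has finite index in a complete Kac--Moody group $G_1$ of type $\tilde A_2$. At the other two places the building is the tree $\mathcal T$ with valencies $q+1$ and $q^3+1$. The image of $\mathrm{SU}_3(\OO_S)$ is a lattice in $G_1\times\Aut(\mathcal T)\times\Aut(\mathcal T)$ with injective projections. However $\Aut(\mathcal T)$ is simple~\cite{Tits70}, and it is not linear since it contains $(\ZZ/6)^m$ for all $m$. So none of its cocompact normal subgroups is a compact extension of a semi-simple group.

\smallskip
\emph{Compact factors cannot be allowed freely.} Let $G_1$ be non-affine, over a large finite field. The negative Borel subgroup of the minimal Kac--Moody group is a lattice in $G_1$ by~\cite{Remy}. It embeds in a profinite group $C$, namely a chamber stabiliser for the opposite building, and $C$ acts faithfully on a compact $\RR$-tree. We obtain a lattice in $G_1\times C\times C$ with injective projections. Yet $G_1$ is virtually topologically simple~\cite{CaRe} and has the non-compact open subgroup $P$ of infinite index. It therefore has no cocompact normal subgroup of the required kind.

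\smallskip
\emph{Residual finiteness does not give injectivity.} The proofs of Theorems~1.1 and~3.6 in~\cite{CM12} use the injectivity of $\varphi$ on $\Xi$. This does not follow from the injectivity of $\Gamma\to G_1$ alone, as \S\,5.3 of that paper shows. The tool available there for obtaining it is Proposition~2.4, which asserts that a residually finite, algebraically irreducible lattice has injective projections. Without finite generation this assertion is false.

Indeed, the Example in \S\,2.2 of~\cite{CM12} is an algebraically irreducible lattice
$$(B*B)\rtimes(A*A),\qquad A=\textstyle\bigoplus_{l\geq 0}\ZZ/2,\quad B=\bigoplus_{l\geq 0}\ZZ/3,$$
in the product of the automorphism groups of two regular trees, with $B*B$ acting trivially on one of them. The first copy of $A$ acts coordinatewise on both copies of $B$, and the second acts trivially. Keeping the first $m$ coordinates defines a retraction onto a subgroup $(B_m*B_m)\rtimes(A_m*A_m)$ which is virtually a product of two free groups. These subgroups exhaust the lattice, which is therefore residually finite.

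\end{document}
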